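# The Dirichlet problem for block elliptic systems: a short proof by subordination and reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Auscher and Egert on the Dirichlet problem for elliptic systems with block structure. It covers the full range $p_-<p<p_+^*$, the endpoint $p=1$, and all the accompanying estimates. The solution is written as an explicit average of powers of real resolvents, and uniqueness follows by odd reflection. The proof uses no Kato square root estimate, holomorphic functional calculus, operator-adapted Hardy spaces or layer potentials.

## 1. Introduction

Let $n,m\ge1$. Let $a,d$ be measurable complex matrix functions on $\mathbb R^n$, of sizes $m$ and $mn$, with $|a|,|d|\le\lambda^{-1}$ and
$$\operatorname{Re}\,a\xi\cdot\bar\xi\ge\lambda|\xi|^2,\qquad \operatorname{Re}\langle d\nabla v,\nabla v\rangle\ge\lambda\|\nabla v\|_2^2\qquad(\xi\in\mathbb C^m,\ v\in C_c^\infty).$$
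Here $\nabla$ and $\operatorname{div}$ act in $x\in\mathbb R^n$. We study weak solutions $u\in W^{1,2}_{\rm loc}(\mathbb R^{1+n}_+;\mathbb C^m)$ of
$$\partial_t(a\,\partial_tu)+\operatorname{div}(d\nabla u)=0.\tag{1}$$

Put $L=-a^{-1}\operatorname{div}d\nabla$ and $R_t=(1+t^2L)^{-1}$ on $L^2$. Let $H^p$ be the real Hardy space, equal to $L^p$ for $p>1$. Let $X_p=a^{-1}H^p$, with $\|f\|_{X_p}=\|af\|_{H^p}$; for $p<1$ we use this only for $f\in L^2$. The critical numbers $p_\pm$ are the endpoints of the interval of $p\in(\frac n{n+1},\infty)$ for which
$$\sup_{t>0}\|R_tf\|_{X_p}\lesssim\|f\|_{X_p}\qquad(f\in X_p\cap L^2).$$
With $W(t,x)=(t/2,2t)\times B(x,t)$, set
$$NF(x)=\sup_{t>0}\big(\operatorname{avg}_{W(t,x)}|F|^2\big)^{1/2},\qquad SF(x)=\Big(\iint_{|x-y|<t}|F|^2\,\frac{dy\,dt}{t^{n+1}}\Big)^{1/2}.$$

**Theorem** ([AE, Theorem 1.1]). *Let $1\le p<\infty$ and $p_-<p<p_+^*$, where the last inequality means $n/p_+-n/p<1$. For each $f\in X_p$ there is exactly one weak solution $u$ of (1) such that $Nu\in L^p$ and*
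$$\lim_{t\to0}\operatorname{avg}_{W(t,x)}|u-f(x)|=0\quad\text{for a.e. }x.$$
*It has the following properties.*

*(i) $\|Nu\|_p\simeq\|f\|_{X_p}\simeq\|S(t\nabla_{t,x}u)\|_p$.*

*(ii) $\operatorname{avg}_{W(t,x)}|u-f(x)|^2\to0$ as $t\to0$, for a.e. $x$.*

*(iii) If $p<p_+$, then $u\in C_0([0,\infty);X_p)\cap C^\infty((0,\infty);X_p)$, $u(0)=f$, and $\sup_t\|u(t)\|_{X_p}\simeq\|f\|_{X_p}$.*

*(iv) If $p\ge p_+$, then for every $T>0$ and ball $B$, $u\in C([0,T];L^2(B))$, $u(0)=f$, and $\sup_{t\le T}\|u(t)\|_{L^2(B)}\le C_{T,B}\|f\|_p$.*

*(v) If also $f\in\dot H^{1/2}$, then $u$ is the energy solution: the Lax–Milgram solution, unique modulo constants, with $\nabla_{t,x}u\in L^2$ and trace $f$.*

### Previous work

Auscher and Tchamitchian [AT] treated $n=1$. For $a=1$, maximal function estimates are due to Mayboroda [M], and square function estimates to Auscher, Hofmann and Martell [AHM] and Martell and Prisuelos-Arribas [MP]. These results for $a=1$ use the heat semigroup, which need not exist for general $a$.

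The full theorem is due to Auscher and Egert [AE]. Their proof passes through:

- the quadratic estimates for perturbed Dirac operators [AKM], including the Kato estimate;
- $L^p$ bounds for Riesz transforms (Chapter 7);
- operator-adapted Hardy spaces and their identification (Chapters 8 and 9);
- for uniqueness, abstract layer potentials (Chapters 20 and 21).

I know of no other proof. Dumont and Morris [DM] follow the same scheme for Schrödinger equations. The recent tent space estimates in [AHLR] concern related maximal regularity operators and take the functional calculus as input.

### What is new

The new contribution is the proof, which replaces that machinery by three arguments.

1. **Subordination to real resolvents** (Section 4). The solution is $\int_0^\infty h_K(\sigma)R_{t/\sigma}^Kf\,d\sigma$, where $h_K$ is an explicit integrable kernel. The condition $p<p_+^*$ becomes the convergence of one integral $\int_0^1\sigma^{-\gamma}d\sigma$.
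2. **A direct square function estimate** (Section 3). The energy inequality and a martingale adapted to $a$ give the $L^2$ and $L^p$ estimates together.
3. **Uniqueness by reflection** (Section 6). The problem reduces to a Liouville theorem.

Several ideas are borrowed. The case $K=1$ of the formula, which converges only conditionally, is Balakrishnan's [B]. Combining subordination with a change of aperture follows [MP]. Adapted martingales come from [CJS], exponential weights from [D], and the iteration in Lemma 2 from [A, AE]. The comparison of $u$ with a resolvent and the devices for the lower bounds are adapted from [AE, Chapters 14 and 17]. No result of these works is assumed.

The monograph also treats regularity and Neumann problems, and Hölder and fractional data, in separate theorems. Those are not reproved here.

### Results used without proof

Besides basic Sobolev space theory and the Marcinkiewicz and Stein–Weiss interpolation theorems, we use four classical facts. None involves $L$.

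**(T1) Hardy spaces** [S, Chapters III–IV; CW; CT]. If $\phi\in C_c^\infty(B(0,1))$ is real with integral one and $\phi_\ell=\ell^{-n}\phi(\cdot/\ell)$, then $\|g\|_{H^p}\simeq\|\sup_\ell|\phi_\ell*g|\|_p$. Test functions of mean zero form a dense subspace of $H^p$ for $p>\frac n{n+1}$. The space $H^1$ has an atomic decomposition and is normed by the test functions in the unit ball of BMO. For $\frac n{n+1}<\rho<1$, the dual of $H^\rho$ is the homogeneous Hölder space of order $n/\rho-n$. Linear bounds $H^\alpha\to H^\beta$ interpolate as in the Riesz–Thorin theorem, up to a constant.

**(T2) Maximal inequality** [FS]. The Hardy–Littlewood operator is bounded on $L^\alpha(\mathbb R^n;\ell^\beta)$ and on $L^\alpha(\mathbb R^n;L^\beta(dt/t))$ for $1<\alpha,\beta<\infty$.

**(T3) Dyadic square function and paraproduct** (see [P]). Let $E_j$ average over dyadic cubes of side $2^j$, and let $\Delta_j=E_j-E_{j+1}$. For $1<\nu<\infty$ and $\|b\|_\infty\le1$,
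$$\Big\|\Big(\sum_j\big(|\Delta_jg|^2+|\Delta_jb|^2|E_{j+1}g|^2\big)\Big)^{1/2}\Big\|_\nu\lesssim\|g\|_\nu .$$

**(T4) Carleson duality** [CMS, Theorem 1]. With the supremum over balls $B$ of radius $\ell_B$,
$$\iint|FG|\,\frac{dx\,dt}t\lesssim\|SF\|_1\,\sup_B\Big(\frac1{|B|}\int_0^{\ell_B}\!\!\int_B|G|^2\,\frac{dx\,dt}t\Big)^{1/2}.$$

## 2. Local estimates

Throughout, $\varepsilon>0$ is small and the integer $k$ is large. The thresholds and implicit constants depend on $n,m,\lambda$, on the finitely many exponents in use, and on the resolvent bounds defining $p_\pm$. Define
$$A_{q,t}g(x)=\big(\operatorname{avg}_{B(x,t)}|g|^q\big)^{1/q},\qquad M_qg=\sup_tA_{q,t}g,\qquad [g]_{q,t}(x)=t^{-n/q}\big\|e^{-\varepsilon|x-\cdot|/t}g\big\|_q .$$
Write $A_t=A_{2,t}$ and $[g]_t=[g]_{2,t}$. Directly from the definitions,
$$A_{q,ct}g\lesssim_c[g]_{q,t}\lesssim M_qg,\qquad \|[g]_{q,t}\|_q\simeq\|g\|_q,\qquad [g]_{q,t}(x)\simeq[g]_{q,t}(y)\ \text{ if }|x-y|\le t.\tag{2}$$
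On a cube $Q$ of diameter $t$ we have $\|g\|_{L^q(Q)}\lesssim t^{n/q}\inf_QA_tg$ for $q\le2$. Tiling $\mathbb R^n$ and using $\ell^\rho\subset\ell^q$ gives
$$\|g\|_q\lesssim t^{n/q-n/\rho}\|A_tg\|_\rho\qquad(0<\rho\le q\le2).\tag{3}$$

Caccioppoli's inequality holds for (1) and for $L$, with the usual proof. For $L$ it reads
$$A_t(t\nabla v)\lesssim A_{2t}v+A_{2t}(t^2Lv).\tag{4}$$
Since the coefficients do not depend on $t$, difference quotients show that all $t$-derivatives of a solution $v$ of (1) are solutions. So $v$ is smooth in $t$ with values in $W^{1,2}_{\rm loc}$, and $v''(t)=Lv(t)$ weakly on every slice. Iterating Caccioppoli's inequality and using the Sobolev embedding in $t$ gives
$$\ell^jA_\ell(\partial_t^jv(t))(x)\lesssim_j\big(\operatorname{avg}_{(t-\ell,t+\ell)\times B(x,2\ell)}|v|^2\big)^{1/2}\tag{5}$$
whenever $v$ is a solution in that cylinder. By (4) and (5), a solution $u$ in the half-space satisfies
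$$A_{t/8}(t^j\partial_t^ju(t))+A_{t/8}(t\nabla u(t))\lesssim_jNu\qquad(j\ge0).\tag{6}$$

Let $\mathcal P$ be the space of $g\in L^2_{\rm loc}(\mathbb R^n)$ for which $\|g\|_{L^2(B(0,\ell))}$ grows at most polynomially in $\ell$.

**Lemma 1.** *For $f,F\in\mathcal P$ and $t>0$, the equation $av-t^2\operatorname{div}d\nabla v=af+t\operatorname{div}F$ has a unique solution $v\in\mathcal P\cap W^{1,2}_{\rm loc}$, and*
$$[v]_t+[t\nabla v]_t\lesssim[f]_t+[F]_t .$$

*Proof.* Any such solution has $\nabla v\in\mathcal P$ by Caccioppoli's inequality. We may therefore test with $\omega^2v$, where $\omega=e^{-\varepsilon|x-\cdot|/t}$. Put $I=\|\omega v\|_2+\|t\nabla(\omega v)\|_2$. Since $t|\nabla\omega|\le\varepsilon\omega$, ellipticity applied to $\omega v$ gives
$$I^2\lesssim(\|\omega f\|_2+\|\omega F\|_2)I+\varepsilon I^2 .$$
For small $\varepsilon$ this proves the estimate and uniqueness. For existence, apply the Lax–Milgram lemma to truncated data and pass to the limit using the estimate. The limit lies in $\mathcal P$ because $[f]_t+[F]_t$ grows at most polynomially. ∎

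Thus $R_t$ extends to $\mathcal P$ and fixes constants, and $v=R_t(v+t^2Lv)$ whenever $v,Lv\in\mathcal P$. The function $R_tv-v$ solves the equation of Lemma 1 with $f=0$ and $F=td\nabla v$. Hence
$$[R_tf]_t+[t\nabla R_tf]_t\lesssim[f]_t,\qquad [(1-R_t)v]_t+[t\nabla R_tv]_t\lesssim[t\nabla v]_t .\tag{7}$$
By (2), the same inequalities hold for $L^2$ norms.

In particular $\|R_tf-f\|_2\lesssim t\|\nabla f\|_2$. If $af=\operatorname{div}F$, Lemma 1 also gives $\|R_tf\|_2\lesssim\|F\|_2/t$. By density, $R_t\to1$ as $t\to0$ and $R_t\to0$ as $t\to\infty$, strongly on $L^2$. The resolvent identity gives
$$t\partial_tR_t^k=-2k(1-R_t)R_t^k=-2k\,t^2LR_t^{k+1}.\tag{8}$$

By (7) and Sobolev's inequality, there is $r_0>2$ such that
$$[R_tf]_{r_0,t}\lesssim[f]_t\lesssim M_2f,\qquad\|R_tf\|_{r_0}\lesssim t^{n/r_0-n/2}\|f\|_2 .$$
The first bound shows that $p_+\ge r_0>2$. The operator $(a^*)^{-1}R_t^*a^*$ is the resolvent built from $a^*,d^*$, so duality gives $p_-<2$.

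**Lemma 2.** *Let $p_-<q\le2\le r<p_+$ and let $k$ be large.*

*(a) $\|R_t^kf\|_r\lesssim t^{n/r-n/q}\|f\|_{X_q}$ for $f\in X_q\cap L^2$.*

*(b) If $q>1$, then $[R_t^kf]_{r,t}\lesssim[f]_{q,t}$ for $f\in\mathcal P$.*

*(c) If $p_-<1$, then $\|R_t^kf\|_2\lesssim t^{-n/2}\|f\|_1$ for $f\in L^1\cap L^2$.*

*Proof.* (a) Consider the points $(1/\alpha,1/\beta)$ for which $\|R_tf\|_{X_\beta}\lesssim t^{n/\beta-n/\alpha}\|f\|_{X_\alpha}$. By interpolation they form a convex set. It contains $(1/2,1/r_0)$ and the diagonal over $(1/p_+,1/p_-)$. So, for some $\delta>0$, it contains every such point with $q\le\alpha\le\beta\le r$ and $1/\alpha-1/\beta\le\delta$. Compose finitely many of these steps.

(b) Apply (a) with exponents whose reciprocals lie slightly beyond $(1/q,1/r)$ on the ray from $(1/2,1/2)$. Interpolate this bound, by the Stein–Weiss theorem, with the bound $\|\omega R_t^kf\|_2\lesssim\|\omega f\|_2$ from (7). The result is (b) with a smaller $\varepsilon$. It extends to $\mathcal P$ by truncation.

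(c) Fix $\rho\in(p_-,1)$ and put $\eta=n/\rho-n$. For $\|g\|_2=1$, the function $\psi=(R_t^ka^{-1})^*g$ has $\|\psi\|_2\lesssim1$. By (a) and (T1), its $\eta$-Hölder seminorm is $\lesssim t^{-n/2-\eta}$. Comparing $\psi$ with its means over balls of radius $t$ gives $\|\psi\|_\infty\lesssim t^{-n/2}$. This is the dual form of (c). ∎

## 3. Square functions

For functions on the half-space write
$$\|F\|_{(p)}=\Big\|\Big(\int_0^\infty|F(t,\cdot)|^2\,\frac{dt}t\Big)^{1/2}\Big\|_p .$$
Averages of $F$ are taken on each slice, so that $\|SF\|_p=c_n\|A_tF\|_{(p)}$.

**Proposition 3.** *Let $1\le p<\infty$ and $p>p_-$. For $k$ large and $f\in X_p\cap L^2$,*
$$\big\|\sup_t[R_t^kf]_t\big\|_p+\big\|[t\nabla R_t^kf]_t\big\|_{(p)}\lesssim\|f\|_{X_p}.$$

*Proof for $p>1$.* Choose $q\le2$ with $\max(1,p_-)<q<p$. By (7) and Lemma 2(b),
$$[R_t^kf]_t+[t\nabla R_t^kf]_t\lesssim[R_t^{k-1}f]_t\lesssim M_qf.\tag{9}$$
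This bounds the first term.

For the second, note that $|(E_ja)^{-1}|\le\lambda^{-1}$ by accretivity, and put
$$E_j^af=(E_ja)^{-1}E_j(af),\qquad D_jf=E_j^af-E_{j+1}^af .$$
Then $f=\sum_jD_jf$ in $L^2$, and
$$D_jf=(E_ja)^{-1}\big(\Delta_j(af)-(\Delta_ja)E_{j+1}^af\big).$$
So (T3) gives
$$\Big\|\Big(\sum_j|D_jf|^2\Big)^{1/2}\Big\|_\nu\lesssim\|f\|_\nu\qquad(1<\nu<\infty).\tag{10}$$

Let $g=D_jf$ and $\ell=2^j$. Then $g$ is constant on dyadic cubes of side $\ell$, and $ag$ has mean zero on those of side $2\ell$. We claim that
$$\|t\nabla R_t^kg\|_2\lesssim\min(t/\ell,\ell/t)^{1/2}\|g\|_2 .\tag{11}$$
By (7) it suffices to prove this for $k=1$.

Suppose $t\ge\ell$, and let $v=R_tg$. Ellipticity and Poincaré's inequality on the cubes of side $2\ell$ give
$$\lambda\|t\nabla v\|_2^2\le|\langle ag,v\rangle|\lesssim\ell\,\|g\|_2\|\nabla v\|_2,$$
which implies (11).

Suppose $t\le\ell$. The points within distance $t$ of the grid occupy a fraction $\lesssim t/\ell$ of each cube. Hence $\|g(\cdot-y)-g\|_2^2\lesssim(t/\ell)\|g\|_2^2$ for $|y|\le t$. Using both parts of (7),
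$$\|t\nabla R_tg\|_2\lesssim\|g-\phi_t*g\|_2+\|t\nabla\phi_t*g\|_2\lesssim(t/\ell)^{1/2}\|g\|_2 .$$
This proves (11).

By Minkowski's inequality, the square function to be estimated is at most $\sum_{l\in\mathbb Z}T_lf$, where
$$T_lf=\Big(\sum_j\int_{2^j}^{2^{j+1}}[t\nabla R_t^kD_{j+l}f]_t^2\,\frac{dt}t\Big)^{1/2}.$$
By (2), (11) and (10), $\|T_lf\|_2\lesssim2^{-|l|/2}\|f\|_2$. By (9), (T2) and (10), $\|T_lf\|_\nu\lesssim\|f\|_\nu$ for every $\nu\in(q,\infty)$, uniformly in $l$. Marcinkiewicz interpolation gives $\|T_lf\|_p\lesssim2^{-c|l|}\|f\|_p$ with $c>0$. Now sum in $l$.

*Proof for $p=1$.* By Lemma 2(a), $R_t^{k-1}$ turns convergence in $X_1$ into convergence in $L^2$. So it suffices to treat the case where $af$ is an atom, supported in a ball that we take to be $B(0,\ell)$. Fix $\rho\in(p_-,1)$ and put $\eta=n/\rho-n$. Then $\|f\|_2\lesssim\ell^{-n/2}$ and $\|f\|_{X_\rho}\lesssim\ell^\eta$.

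On $B(0,2\ell)$, use Cauchy–Schwarz and the case $p=2$. For $|x|\ge2\ell$, Lemma 2(a) and (7) bound $[R_t^{k-1}f]_t(x)$ by multiples of
$$t^{-n}(\ell/t)^\eta\qquad\text{and}\qquad t^{-n}(\ell/t)^{-n/2}e^{-\varepsilon|x|/(2t)},$$
respectively. Taking a weighted geometric mean and using (7),
$$[R_t^kf]_t(x)+[t\nabla R_t^kf]_t(x)\lesssim t^{-n}(\ell/t)^{\eta/2}e^{-c|x|/t}.$$
The supremum in $t$ and the $L^2(dt/t)$ norm of the right side are both $\lesssim\ell^{\eta/2}|x|^{-n-\eta/2}$. The integral of this over $|x|\ge2\ell$ is $\lesssim1$. ∎

The next lemma measures the cost of averaging at a different scale.

**Lemma 4.** *Let $p\ge1$, $r>2$ and $\max(p,r)<P<\infty$. Put $\gamma=n/r-n/P$. Then*
$$\|A_{\sigma t}F\|_{(p)}\lesssim(\sigma^{-\gamma}+\sigma^{2n})\,\|[F]_{r,t}\|_{(p)}\qquad(\sigma>0).$$

*Proof.* We take square roots in order to include $p=1$. Let $Z=(A_{\sigma t}F)^{1/2}$, $G=[F]_{r,t}^{1/2}$ and $Y=L^{2p}(\mathbb R^n;L^4(dt/t))$. The two norms in the lemma are $\|Z\|_Y^2$ and $\|G\|_Y^2$.

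If $\sigma\ge1$, cover $B(x,\sigma t)$ by $O(\sigma^n)$ balls of radius $t$ centred in it. By (2),
$$Z(t,x)\lesssim\sup_{B(x,\sigma t)}G(t,\cdot)\lesssim\sigma^nM_1G(t,x),$$
and (T2) applies.

Let $\sigma\le1$. On $B(x,t)$, the function $A_{r,\sigma t}F$ has $L^r$ mean $\lesssim[F]_{r,t}(x)$ by Fubini's theorem, and supremum $\lesssim\sigma^{-n/r}[F]_{r,t}(x)$. Its $L^P$ mean is therefore $\lesssim\sigma^{-\gamma}[F]_{r,t}(x)$. Since $A_{\sigma t}F\le A_{r,\sigma t}F$, we get $A_{2P,t}Z\lesssim\sigma^{-\gamma/2}G$. For $\Psi\ge0$ in the dual space $Y'$, Fubini and Hölder give
$$\iint Z\Psi\,\frac{dx\,dt}t=\iint A_{1,t}(Z\Psi)\,\frac{dx\,dt}t\lesssim\sigma^{-\gamma/2}\|G\|_Y\,\|M_{(2P)'}\Psi\|_{Y'} .$$
As $(2P)'<\min((2p)',4/3)$, the last norm is $\lesssim\|\Psi\|_{Y'}$ by (T2). ∎

## 4. The solution formula

For integers $K\ge4$ define
$$h_K(\sigma)=\frac2\pi\int_0^1(1-y^2)^{K-1}\cos(\sigma y)\,dy .$$
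Fourier inversion gives $\int_0^\infty h_K=1$. Integrating by parts $K$ times gives $|h_K^{(j)}(\sigma)|\lesssim_j(1+\sigma)^{-K}$. Moreover
$$h_K''+h_K=h_{K+1},\qquad 2Kh_K'=-\sigma h_{K+1}.\tag{12}$$
The first identity is immediate, and the second takes one integration by parts.

**Proposition 5.** *For $f\in L^2$, the function*
$$u(t)=\int_0^\infty h_K(\sigma)\,R_{t/\sigma}^Kf\,d\sigma\tag{13}$$
*does not depend on $K\ge4$. It lies in $C_0([0,\infty);L^2)\cap C^\infty((0,\infty);L^2)$ and satisfies $u(0)=f$ and $u''=Lu$. In particular it is a weak solution of (1). Also $tu'(t)\to0$ in $L^2$ as $t\to0$ and as $t\to\infty$.*

*Proof.* Put $V_K(t)=R_t^Kf$ and $\Theta=tV_K'$. By (8),
$$\Theta=2K(V_{K+1}-V_K)=-2Kt^2LV_{K+1}.$$
By (12), $(\sigma h_{K+1})'=2K(h_K-h_{K+1})$. So, with $V_K$, $V_{K+1}$ and $\Theta$ evaluated at $t/\sigma$, integration by parts gives
$$\int_0^\infty(h_K-h_{K+1})V_K\,d\sigma=\frac1{2K}\int_0^\infty h_{K+1}\Theta\,d\sigma=\int_0^\infty h_{K+1}(V_{K+1}-V_K)\,d\sigma .$$
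This proves independence of $K$.

Continuity and the limits of $u$ follow from those of $V_K$ by dominated convergence. In the form $u(t)=\int_0^\infty t\,h_K(t/s)V_K(s)s^{-2}ds$, the integral can be differentiated $j$ times if $K\ge j+2$. Since $K$ is arbitrary, $u$ is smooth.

Differentiating (13) gives $u'(t)=\int_0^\infty h_K(t/s)\Theta(s)s^{-2}ds$. Hence
$$tu'(t)=\int_0^\infty h_K(\sigma)\Theta(t/\sigma)\,d\sigma,\qquad t^2u''(t)=\int_0^\infty\sigma h_K'(\sigma)\Theta(t/\sigma)\,d\sigma .\tag{14}$$
Since $\Theta$ tends to zero at $0$ and $\infty$, so does $tu'$. By (12), the last integral equals $t^2\int_0^\infty h_{K+1}(\sigma)LV_{K+1}(t/\sigma)\,d\sigma$. This is $t^2Lu(t)$, because $L$ is closed. ∎

## 5. Existence and properties (i)–(v)

Let $p$ be as in the Theorem. Since $n/p_+-n/p<1$, we can fix $r\in(2,p_+)$ and $P>\max(p,r)$ with
$$0<\gamma=n/r-n/P<1 .$$
Take $k$ large and $K=2k\ge2n+4$, and write $h=h_K$. In Sections 5.1 and 5.2, $f\in X_p\cap L^2$ and $u$ is given by (13).

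### 5.1. Upper bounds and boundary convergence

Put $V(t)=R_t^Kf$, $\Theta=tV'$ and $w=u-V$. We have
$$\Theta=-2KR_t^k(1-R_t)R_t^kf,\qquad t^2LV=R_t^{k-1}(1-R_t)R_t^kf .$$
So Lemma 2(b) and (7) give
$$[\Theta]_{r,t}+[t^2LV]_t+[t\nabla V]_t\lesssim[t\nabla R_t^kf]_t .\tag{15}$$
By Proposition 3, the right side has $\|\cdot\|_{(p)}$ norm $\lesssim\|f\|_{X_p}$.

Each of the three functions $z=tu'$, $t^2u''$ and $w$ has the form
$$z(t)=\int_0^\infty\kappa(\sigma)\Theta(t/\sigma)\,d\sigma,\qquad|\kappa(\sigma)|\lesssim(1+\sigma)^{1-K}.$$
For the first two this is (14). For $w$, insert $V(t/\sigma)-V(t)=\int_\sigma^1\Theta(t/\tau)\,d\tau/\tau$ into (13). This gives $\kappa(\sigma)=\sigma^{-1}\int_0^\sigma h$ for $\sigma<1$, and $\kappa(\sigma)=-\sigma^{-1}\int_\sigma^\infty h$ for $\sigma>1$.

Minkowski's inequality, the substitution $t\mapsto\sigma t$ and Lemma 4 now yield
$$\|A_{2t}z\|_{(p)}\le\int_0^\infty|\kappa(\sigma)|\,\|A_{2\sigma t}\Theta\|_{(p)}\,d\sigma\lesssim\|f\|_{X_p}\int_0^\infty\frac{\sigma^{-\gamma}+\sigma^{2n}}{(1+\sigma)^{K-1}}\,d\sigma\lesssim\|f\|_{X_p}.\tag{16}$$

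Since $Lw=u''-LV$, inequality (4) gives
$$A_t(t\nabla_{t,x}u)\lesssim A_t(tu')+A_t(t\nabla V)+A_{2t}w+A_{2t}(t^2u'')+A_{2t}(t^2LV).$$
By (15) and (16), $\|S(t\nabla_{t,x}u)\|_p\lesssim\|f\|_{X_p}$.

For any $F$ we have
$$\operatorname{avg}_{W(t,x)}|F|^2\lesssim\int_{t/2}^{2t}\big(A_{2s}F(s)\big)(x)^2\,\frac{ds}s .\tag{17}$$
Apply this to $V$, using Proposition 3, and to $w$, using (16). We obtain $\|Nu\|_p\lesssim\|f\|_{X_p}$.

For $F=w$ and a.e. $x$, the right side of (17) is part of the tail of a convergent integral, so it tends to zero as $t\to0$. Since $R_s$ fixes constants, (7) gives
$$[V(s)-f(x)]_s(x)\lesssim[f-f(x)]_s(x).$$
This tends to zero as $s\to0$ at every $L^2$ Lebesgue point of $f$. With (17), this proves (ii).

### 5.2. Lower bounds

Let $G\in C_0([0,\infty);L^2)\cap C^1((0,\infty);W^{1,2})$. Since $u''=Lu$,
$$\frac d{dt}\langle a(u-tu'),G\rangle=\langle au,G'\rangle-t\langle au',G'\rangle-t\langle d\nabla u,\nabla G\rangle .$$
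Integrating and using the limits in Proposition 5,
$$|\langle af,G(0)\rangle|\lesssim\int_0^\infty|\langle au,G'\rangle|\,dt+\iint t\,|\nabla_{t,x}u|\,|\nabla_{t,x}G|\,dx\,dt .\tag{18}$$

*The maximal function.* By (ii), $|f|\le Nu$ a.e., which suffices if $p>1$.

For $p=1$, take $G(t,y)=\chi(t/\ell)\phi_\ell(x-y)\xi$, where $|\xi|=1$ and $\chi\in C_c^\infty([0,1))$ has $\chi(0)=1$. Fix $\rho\in(\frac n{n+1},1)$. By (18), and then (3) and (6),
$$\begin{aligned}|\phi_\ell*(af)(x)|&\lesssim\ell^{-n-1}\int_0^\ell\!\int_{B(x,\ell)}\big(|u|+t|\nabla_{t,x}u|\big)\,dy\,dt\\&\lesssim\ell^{-n-1}\int_0^\ell t^{n-n/\rho}\,dt\;\|Nu\|_{L^\rho(B(x,2\ell))}\lesssim M_\rho(Nu)(x).\end{aligned}$$
Since $M_\rho$ is bounded on $L^1$, (T1) gives $\|f\|_{X_1}\lesssim\|Nu\|_1$.

*The square function.* Let $\widetilde R_t$ be the resolvents of $\widetilde L=-(a^*)^{-1}\Delta$. We first check that they are uniformly bounded on every $L^q$, $1<q<\infty$. For $\mu=\lambda^{-3}$, accretivity gives $\|\mu-a^*\|_\infty^2\le\mu^2-\lambda^{-2}$. The function $v=\widetilde R_tg$ is the fixed point of
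$$v\mapsto(\mu-t^2\Delta)^{-1}\big((\mu-a^*)v+a^*g\big).$$
The operator $(\mu-t^2\Delta)^{-1}$ is convolution with a positive kernel of mass $1/\mu$. So this map is a contraction on $L^2$ and on $L^q$, uniformly in $t$, which proves the bound. Thus Proposition 3 applies to $\widetilde L$ for all exponents in $(1,\infty)$.

Take $g\in C_c^\infty$ and $G=\widetilde R_t^kg$. By (8),
$$\langle au,G'\rangle=-2kt\,\langle\nabla u,\nabla\widetilde R_t^{k+1}g\rangle .$$
Hence (18) becomes
$$|\langle af,g\rangle|\lesssim\iint|t\nabla_{t,x}u|\,\Psi_g\,\frac{dx\,dt}t,\qquad\Psi_g=|t\nabla_{t,x}\widetilde R_t^kg|+|t\nabla\widetilde R_t^{k+1}g| .\tag{19}$$
By (7) and (8), $[\Psi_g]_t\lesssim[t\nabla\widetilde R_t^kg]_t\lesssim[g]_t$.

If $p>1$, Fubini and Hölder bound (19) by $\|S(t\nabla_{t,x}u)\|_p\|S\Psi_g\|_{p'}$. Proposition 3 gives $\|S\Psi_g\|_{p'}\lesssim\|g\|_{p'}$, and the lower bound follows.

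If $p=1$, then by (T1) and (T4) it suffices to show, for every ball $B$ of radius $\ell$, that
$$\int_0^\ell\!\int_B\Psi_g^2\,\frac{dx\,dt}t\lesssim|B|\,\|g\|_{\rm BMO}^2 .$$
Write $g=c+g_1+g_2$, where $c$ is the mean of $g$ over $4B$ and $g_1=(g-c)1_{4B}$. Since $\Psi_c=0$, we have $\Psi_g\le\Psi_{g_1}+\Psi_{g_2}$. By Proposition 3 with exponent $2$, the contribution of $g_1$ is $\lesssim\|g_1\|_2^2\lesssim|B|\|g\|_{\rm BMO}^2$. For $x\in2B$ and $t\le\ell$, summing over dyadic annuli gives
$$[\Psi_{g_2}]_t(x)^2\lesssim[g_2]_t(x)^2\lesssim t^2\int_{(4B)^c}\frac{|g(y)-c|^2}{|x-y|^{n+2}}\,dy\lesssim(t/\ell)^2\|g\|_{\rm BMO}^2 .$$
As $\int_B\Psi_{g_2}^2\lesssim\int_{2B}[\Psi_{g_2}]_t^2$, integrating in $t$ finishes the proof of (i) for $f\in X_p\cap L^2$.

### 5.3. General data

For $f\in X_p$, choose $f_j\in X_p\cap L^2$ with $f_j\to f$ in $X_p$. By (i), the solutions $u_j$ converge in $W^{1,2}_{\rm loc}$ to a weak solution $u$, which does not depend on the choice of $f_j$. By Fatou's lemma,
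$$\|N(u-u_j)\|_p+\|S(t\nabla_{t,x}(u-u_j))\|_p\to0,$$
so (i) holds for $u$. Moreover
$$\limsup_{t\to0}\big(\operatorname{avg}_{W(t,x)}|u-f(x)|^2\big)^{1/2}\le N(u-u_j)(x)+|f-f_j|(x)\quad\text{a.e.}$$
The right side tends to zero in $L^p$, which proves (ii).

*Proof of (iii).* The operators $R_t$ extend to uniformly bounded operators on $X_p$. We claim that $V(t)=R_t^Kf$, with $V(0)=f$, lies in $C_0([0,\infty);X_p)$. We know this for $p=2$.

For $p\ne2$, density lets us assume that $af$ is a test function of mean zero. Choose $\nu\in(p_-,p_+)$ so that $p$ lies strictly between $\nu$ and $2$. Then $V$ is bounded in $X_\nu$. Hölder's inequality for the maximal function in (T1) gives $\|g\|_{X_p}\lesssim\|g\|_{X_\nu}^{1-\theta}\|g\|_2^\theta$ for some $\theta\in(0,1)$. Applying this to $V(t)-V(s)$ and to $V(t)$ proves the claim.

So (13) converges in $X_p$, and by density it represents $u$ for all $f\in X_p$ and all $K\ge4$. This gives $\sup_t\|u(t)\|_{X_p}\lesssim\|f\|_{X_p}$. Continuity, the limits and smoothness follow as in Proposition 5. The reverse inequality follows from continuity at $t=0$.

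*Proof of (iv).* Here $p>r>2$. We may assume $B=B(0,\ell)$, and constants may depend on $\ell$. Let $f\in L^p\cap L^2$. For $s\le\ell$, (2) and (7) give
$$\|V(s)\|_{L^2(B)}\le\|A_sV(s)\|_{L^2(2B)}\lesssim\|M_2f\|_p\lesssim\|f\|_p .$$
For $s\ge\ell$, Lemma 2(b) and Hölder's inequality give
$$\|V(s)\|_{L^2(B)}\lesssim s^{n/r}[V(s)]_{r,s}(0)\lesssim s^{n/r}[f]_s(0)\lesssim s^{n/r-n/p}\|f\|_p .$$
Since $n/r-n/p<\gamma<1$, it follows that for $t\le T$
$$\|u(t)\|_{L^2(B)}\lesssim\|f\|_p\int_0^\infty|h(\sigma)|(1+T/\sigma)^\gamma\,d\sigma\le C_{T,B}\|f\|_p .$$
For general $f$, the approximations $u_j$ therefore converge in $C([0,T];L^2(B))$. This proves (iv).

*Proof of (v).* First let $f\in W^{1,2}$. By (7) and (8),
$$\|\nabla_{t,x}V(t)\|_2\lesssim\min(\|\nabla f\|_2,\|f\|_2/t),$$
so $\nabla_{t,x}V\in L^2(\mathbb R^{1+n}_+)$. By (13),
$$\|\nabla_{t,x}u\|_{L^2}\le\|\nabla_{t,x}V\|_{L^2}\int_0^\infty|h(\sigma)|(\sigma^{1/2}+\sigma^{-1/2})\,d\sigma<\infty .$$
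As $u(t)\to f$ in $L^2$, the function $u$ is the energy solution.

If $p>1$ and $f\in L^p\cap\dot H^{1/2}$, cut $\hat f$ off smoothly to the annuli $2^{-j}\le|\xi|\le2^j$. The resulting functions lie in $W^{1,2}\cap L^p$ and converge to $f$ in both $L^p$ and $\dot H^{1/2}$. Both solution maps are continuous, so (v) follows.

If $p=1$, then $\hat f$ is bounded, so $f\in\dot H^{1/2}$ implies $f\in L^2$. Then $u$ is given by (13), and the case $p=2$ applies.

## 6. Uniqueness

**Proposition 6** (Liouville theorem). *Let $\beta<1-n/p_+$. Let $u$ be a weak solution of (1) such that $u(t)\to0$ in $L^2_{\rm loc}$ as $t\to0$, and*
$$A_\ell u(t)(x)\le C\ell^\beta\qquad(x\in\mathbb R^n,\ \ell\ge1,\ 0<t\le\ell).$$
*Then $u=0$.*

*Proof.* Extend $u$ to $\mathbb R^{1+n}$ as an odd function of $t$. By the block structure, it solves (1) for $t\ne0$. Let $\psi\in C_c^\infty(-1,1)$ be even, and put $v=\psi*u$, with convolution in $t$ only.

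We first show that $v$ solves (1) in all of $\mathbb R^{1+n}$. Let $\chi$ be smooth and even, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Put $\chi_\delta(t)=\chi(t/\delta)$ and $v_\delta=\psi*(\chi_\delta u)$. Then $v_\delta\in W^{1,2}_{\rm loc}$ and
$$(\partial_t^2-L)v_\delta=2\psi'*(\chi_\delta'u)-\psi*(\chi_\delta''u).$$
Since $\chi_\delta''u$ is odd, we may replace $\psi(t-s)$ by $\psi(t-s)-\psi(t)=O(\delta)$ in the last convolution. So the right side is pointwise $\lesssim\delta^{-1}\int_\delta^{2\delta}|u(s)|\,ds$, which tends to zero in $L^2_{\rm loc}$. Also $v_\delta\to v$ in $L^2_{\rm loc}$. By Caccioppoli's inequality the convergence holds in $W^{1,2}_{\rm loc}$, so $v$ is a solution.

Fix $t\in\mathbb R$ and let $\ell\ge\max(1,|t|)$. The hypothesis gives $A_{2\ell}v(s)\lesssim\ell^\beta$ for $|s|\le2\ell$. By (5), $A_\ell(\partial_t^jv(t))\lesssim_j\ell^{\beta-j}$ on all of $\mathbb R^n$. Hence $\partial_t^jv(t)\in\mathcal P$ and $[\partial_t^jv(t)]_\ell\lesssim_j\ell^{\beta-j}$.

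Since $L=\partial_t^2$ on solutions, Lemma 1 gives
$$v'(t)=R_\ell^k(1+\ell^2\partial_t^2)^kv'(t).$$
Choose $q\in(2,p_+)$ with $\beta<1-n/q$. By Lemma 2(b),
$$\|v'(t)\|_{L^q(B(0,\ell))}\lesssim\ell^{n/q}[v'(t)]_{q,\ell}(0)\lesssim\ell^{n/q+\beta-1}.$$
Letting $\ell\to\infty$ shows that $v'=0$. Since $v$ is odd in $t$, it vanishes. As $\psi$ was arbitrary, $u=0$. ∎

*Proof of uniqueness in the Theorem.* Let $u$ be a solution with $Nu\in L^p$ and datum $f=0$. Put $U_t=A_{t/8}u(t)$. By (6), $U_t\lesssim Nu$.

For a.e. $x$, the rescaled functions $(s,y)\mapsto u(ts,x+ty)$ are bounded in $L^2(W(1,0))$ and tend to zero in $L^1(W(1,0))$ as $t\to0$. By Caccioppoli's inequality and Rellich's theorem, they tend to zero in $L^2_{\rm loc}(W(1,0))$. So $U_t(x)\to0$ by (5). By dominated convergence,
$$\sup_t\|U_t\|_p<\infty,\qquad\|U_t\|_p\to0\quad(t\to0).$$

Suppose $p\ge2$. For $t\le\ell$,
$$\|u(t)\|_{L^2(B(x,\ell))}\le\|U_t\|_{L^2(B(x,2\ell))}\lesssim\ell^{n/2-n/p}\|U_t\|_p .$$
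Proposition 6 applies with $\beta=-n/p$, because $-n/p<1-n/p_+$ is exactly the assumption $p<p_+^*$. Hence $u=0$.

Suppose $p<2$. By (3) and (6), every $\partial_t^ju(t)$ is bounded in $L^2$, locally uniformly in $t>0$. So $u\in C^\infty((0,\infty);L^2)$, and $u(t)=R_1(u(t)+u''(t))$ lies in the domain of $L$. Therefore $\tilde u(t)=R_1^ku(t)$ also solves $\tilde u''=L\tilde u$. By Lemma 2(a), or by Lemma 2(c) if $p=1$, and then by (3),
$$\|\tilde u(t)\|_2\lesssim\|u(t)\|_p\lesssim\|U_t\|_p .$$
Proposition 6 with $\beta=-n/2$ gives $\tilde u=0$. Since $R_1$ is injective, $u=0$. This completes the proof of the Theorem. ∎
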